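# The cofibre of the model is a model of the fibre: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chataur constructed differential forms over an operad and proved that, for an $E_\infty$ operad, the cofibre of a model of a fibration is a model of the fibre. We give a short proof of this theorem, and of the de Rham theorem on which it rests, over any commutative ring. The cofibre and the forms on the fibre turn out to compute the same derived tensor product over one associative dg algebra, and each identification takes one filtration argument. We use no spectral sequence, Eilenberg–Moore theorem, theorem on coproducts of $E_\infty$ algebras, or rectification theorem.

## 1. Introduction

### The setting

Fix a commutative ring $R$. Complexes of $R$-modules are $\mathbb Z$-graded cochain complexes. For a simplicial set $K$, let $C_*K$ denote its normalized integral chains, and put $C^*K=\operatorname{Hom}(C_*K,R)$. Hom complexes out of chain complexes of abelian groups are taken over $\mathbb Z$.

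Throughout, $\mathcal O$ is a dg operad over $R$ with the following properties.

* $\mathcal O(0)=\mathcal O(1)=R$, and there is a surjective augmentation $\mathcal O\to\mathcal Com$ which is the identity in arities $0$ and $1$.
* Each $\mathcal O(n)$ is a bounded above complex of projective $R[\Sigma_n]$-modules.

We call $\mathcal O$ an *$E_\infty$ operad* if the augmentation is a quasi-isomorphism.

The bounded above cofibrant operads used in [C] have these properties. Indeed, a cofibrant operad is a retract of one obtained by freely adjoining operations. The components of the latter have bases of planar trees with labelled inputs, on which $\Sigma_n$ acts freely.

Write $\mathcal O(V)$ for the free algebra on $V$. Chataur's forms are
$$\Omega_n=\mathcal O(x_0,\dots,x_n,dx_0,\dots,dx_n)\big/\big(\textstyle\sum x_i-1,\ \sum dx_i\big),\qquad \Omega(K)=\operatorname{Hom}_{\rm sSet}(K,\Omega_\bullet),$$
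where $|x_i|=0$ and the simplicial operators are those of barycentric coordinates.

A map of algebras $A\to B$ is a *free extension* if $B=A\sqcup\mathcal O(V)$ as a graded algebra, and $V$ has a well-ordered homogeneous basis such that each $dv$ lies in the subalgebra generated by $A$ and the earlier basis elements. A *cofibration* is a retract under $A$ of a free extension. An algebra $A$ is *cofibrant* if $R\to A$ is a cofibration.

We say that $K$ has *finite type* if either of the following holds.

* (a) Each $H_n(K;\mathbb Z)$ is finitely generated.
* (b) Each $H^n(K;R)$ has a resolution, possibly infinite, by finitely generated free $R$-modules.

For Noetherian $R$, condition (b) just says that each $H^n(K;R)$ is finitely generated. Section 6 shows that over other rings finite generation alone would make Theorem B false.

### The theorems

**Theorem A** ([C, Théorème 3.1]). *The complexes $\Omega(K)$ and $C^*K$ are chain homotopy equivalent, by maps and homotopies natural in $K$.*

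The main theorem is the following.

**Theorem B** ([C, Théorème 4.2]). *Let $\mathcal O$ be an $E_\infty$ operad. Let $X\to Y$ be a Kan fibration over a simply connected base, with fibre $F$ over a vertex $y$. Suppose that $Y$ or $F$ has finite type. Consider a commutative square of $\mathcal O$-algebras*
$$\begin{array}{ccc}A&\longrightarrow&B\\ {\scriptstyle\varphi}\downarrow\ &&\ \downarrow{\scriptstyle\psi}\\ \Omega(Y)&\longrightarrow&\Omega(X)\end{array}$$
*in which $A$ is cofibrant, $A\to B$ is a cofibration, and $\varphi,\psi$ are quasi-isomorphisms. Augment $A$ by $A\to\Omega(Y)\to\Omega(y)=R$, and let $\bar B=B\sqcup_AR$ be the cofibre. Then the induced map*
$$\alpha\colon\bar B\longrightarrow\Omega(F)$$
*is a quasi-isomorphism. If $\psi$ is surjective, so is $\alpha$, which is then a trivial fibration.*

Finite type enters only through the Künneth formula, which we verify in Section 6:
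$$C^*Y\otimes^{\mathbf L}_RC^*F\longrightarrow\operatorname{Hom}(C_*F,C^*Y)\quad\text{is a quasi-isomorphism.}\tag{K}$$

### Previous proofs

Theorem B extends the theorem of Grivel and Halperin in rational homotopy theory (see [FHT, §15]). I know three routes to it.

1. Chataur [C] develops $\mathbb Z$-graded acyclic models, forms with local coefficients and bisimplicial forms, and constructs a Leray–Serre spectral sequence. He builds a second spectral sequence from Hinich's theorem [H] that coproducts of cofibrant $E_\infty$ algebras are equivalent to tensor products. He then applies a comparison theorem.

2. Mandell [M, §§3, 5] proves the analogue for cochains over $\overline{\mathbb F}_p$. He uses his coproduct theorem to compare the pushout with a bar construction, and then invokes the Eilenberg–Moore theorem [EM].

3. The shortest arguments I know use dévissage of local systems in $\infty$-categories. See Lurie [L, §1.1], over a field, and Toën's argument as written up by Ramzi [R], for fibres of finite type and suitable rings such as principal ideal domains. These also treat general pullbacks and nilpotent actions. To obtain Theorem B from them, one must still compare $\Omega$ with $C^*$ as $E_\infty$ algebras and identify the strict operadic pushout with a relative tensor product.

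More recently, Franz [Fra] proved an $A_\infty$ version of the Eilenberg–Moore theorem. Guo and Huang [GH] proved the statement for dg modules over a field, with nilpotent actions, by refining Brown's twisted tensor product. These results do not concern the operadic cofibre.

### What is new

The contribution is the proof. We compare both sides of Theorem B with $R\otimes^{\mathbf L}_U-$, where $U$ is the enveloping algebra of $A$. This associative dg algebra acts strictly on every object involved. We therefore need no product on cochains, no diagonal on the operad and no bar construction.

The proof establishes Theorem B under hypothesis (K) alone. It treats finite type of the base and of the fibre together, over any ring. It needs neither cofibrancy of $\mathcal O$ nor connectivity of the models.

Several ingredients have known sources, although we prove what we use. The zigzag in Section 2 follows the rational argument in [FHT, §10]. Filtrations of enveloping operads appear in [M], and the equivalence $U\simeq A$ appears in [Fre]. The truncation in Section 5 adapts the dévissage of route 3, applied here to integral chains. The role of the Künneth formula in Eilenberg–Moore theorems is emphasized in [BCSY].

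### Standard facts used

Besides the definition of the enveloping operad, we use only the following textbook facts.

* If $Q$ is a bounded above complex of projective modules, then $Q\otimes-$ and $\operatorname{Hom}(Q,-)$ preserve quasi-isomorphisms. A quasi-isomorphism between two such complexes is a homotopy equivalence.
* Every right dg module over a dg algebra $U$ has a semifree resolution $S$. The functor $S\otimes_U-$ is exact and preserves quasi-isomorphisms [FHT, §6].
* The Dold–Kan correspondence and Milnor's $\lim^1$ sequence.
* A simplicial abelian group is contractible if and only if its normalized complex is exact, if and only if maps into it extend along all inclusions of simplicial sets.
* The homology groups of the pullbacks of a Kan fibration to the simplices of its base form a local system.

## 2. Proof of Theorem A

Put $D_n=\operatorname{Hom}(C_*\Delta^n,\Omega_n)$ and $D(K)=\operatorname{Hom}_{\rm sSet}(K,D_\bullet)$. The augmentation $C_*\Delta^n\to\mathbb Z$ and the unit $R\to\Omega_n$ give simplicial maps
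$$\Omega_\bullet\longrightarrow D_\bullet\longleftarrow C^*\Delta^\bullet.\tag{1}$$

*For each $n$, these are homotopy equivalences between complexes of projective $R$-modules.* Eliminating $x_0$ and $dx_0$ gives
$$\Omega_n=R\oplus\bigoplus_{k\ge1}\mathcal O(k)\otimes_{\Sigma_k}V^{\otimes k},$$
where $V$ is the contractible complex with basis $x_i,dx_i$ for $1\le i\le n$. By the hypothesis on $\mathcal O(k)$, each summand with $k\ge1$ is acyclic, bounded above and $R$-projective, hence contractible. So $R\to\Omega_n$ is a homotopy equivalence. So is $C_*\Delta^n\to\mathbb Z$, and the claim follows.

*In each cochain degree, the three simplicial modules in (1) are contractible.* For $C^*\Delta^\bullet$ this holds because cochains extend by zero. For the other two, choose $\mu\in\mathcal O(2)^0$ with augmentation $1$. Since $\mathcal O(1)=R$, we have $\mu(1,\omega)=\omega$. The element $x_1\in\Omega^0_1$ is a path $t\colon\Delta^1\to\Omega^0_\bullet$ from $0$ to $1$. Thus $\mu(t,-)$ is a simplicial homotopy from zero to the identity, both on $\Omega^j_\bullet$ and, by postcomposition, on $D^j_\bullet$. In particular,
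$$\Omega\text{ sends inclusions to surjections.}\tag{2}$$

Now take the cone of either map in (1) and normalize it in the simplicial direction. By the two claims we get an exact sequence
$$\cdots\to N_2\to N_1\to N_0\to0$$
of contractible complexes of projective modules. Such complexes are projective objects in the category of complexes. So the sequence splits: $N_n\cong Z_n\oplus Z_{n-1}$, with boundary the projection onto $Z_{n-1}$.

Choose a contraction of each $Z_n$. The resulting contractions of the $N_n$ commute with the boundary. By Dold–Kan, the cone has a contraction commuting with all simplicial operators. Applying $\operatorname{Hom}_{\rm sSet}(K,-)$ shows that
$$\Omega(K)\longrightarrow D(K)\longleftarrow C^*K\tag{3}$$
have naturally contractible cones, so they are natural homotopy equivalences. ∎

## 3. The plan for Theorem B

From now on we use the notation of Theorem B and assume (K).

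### The enveloping algebra

Let $\mathcal O_A$ be the enveloping operad of $A$. Its $n$-ary operations are the operations in $n$ variables with constants from $A$. We recall its formal properties [BM, §1].

It is functorial in $A$, its construction commutes with forgetting differentials, and its algebras are the $\mathcal O$-algebras under $A$. Moreover $\mathcal O_A(0)=A$, $\mathcal O_R=\mathcal O$, and
$$A\sqcup\mathcal O(V)=\bigoplus_n\mathcal O_A(n)\otimes_{\Sigma_n}V^{\otimes n},\qquad \mathcal O_{\mathcal O(W)}(n)=\bigoplus_k\mathcal O(n+k)\otimes_{\Sigma_k}W^{\otimes k}.\tag{4}$$

Put $U=\mathcal O_A(1)$. This is an associative dg algebra under composition. It acts on the left on every $\mathcal O_A(n)$ and on every algebra under $A$. The augmentation of $A$ induces $\varepsilon\colon U\to\mathcal O(1)=R$.

### Good arrows

An *arrow* is a map $f\colon M\to N$ of left dg $U$-modules such that $U$ acts on $N$ through $\varepsilon$. Morphisms of arrows are commutative squares. Exactness and quasi-isomorphisms are defined componentwise.

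Fix a semifree resolution $S\to R$ of right $U$-modules, and put
$$\delta(f)=\operatorname{Cone}\big(S\otimes_UM\to R\otimes_UN=N\big).$$
Call $f$ *good* if $\delta(f)$ is acyclic, that is, if $f$ identifies $N$ with $R\otimes^{\mathbf L}_UM$.

The functor $\delta$ is exact, commutes with colimits and preserves quasi-isomorphisms. We shall use three rules.

* **(G1)** Goodness is invariant under quasi-isomorphism. It passes to retracts, extensions and filtered colimits.
* **(G2)** The arrow $\varepsilon\colon U\to R$ is good. If a group $G$ acts on a good arrow $f$, and $Q$ is a bounded above complex of free $R[G]$-modules, then $f\otimes_GQ$ is good. Indeed, $\delta(f\otimes_GQ)=\delta(f)\otimes_GQ$.
* **(G3)** A morphism between good arrows which is a quasi-isomorphism on sources is a quasi-isomorphism on targets.

The next two sections prove the following.

**Proposition 1.** *The arrow $B\to\bar B$ is good.*

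**Proposition 2.** *The arrow $\Omega(X)\to\Omega(F)$ is good.*

**Proof of Theorem B.** The pair $(\psi,\alpha)$ is a morphism between these two arrows, so $\alpha$ is a quasi-isomorphism by (G3). The map $\Omega(X)\to\Omega(F)$ is surjective by (2). Hence $\alpha$ is surjective if $\psi$ is. ∎

## 4. Proof of Proposition 1

### The monomial filtration

Suppose that $B$ is a free extension of $A$ on $V$. A *monomial* is a finite multiset of basis elements of $V$. Compare two monomials by the multiplicity of the largest basis element at which they differ. This is a well-ordering, the ordering of Cantor normal forms. Replacing one element by finitely many smaller ones makes a monomial smaller.

For a monomial $m$ of length $n$, let $V_m\subset V^{\otimes n}$ be the span of all its orderings. It is an $R$-free $R[\Sigma_n]$-module concentrated in one degree. By (4), $B$ is the direct sum of the graded $U$-modules $\mathcal O_A(n)\otimes_{\Sigma_n}V_m$. In the Leibniz rule
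$$d\big(\theta(v_1,\dots,v_n)\big)=(d\theta)(v_1,\dots,v_n)+\sum_i\pm\,\theta(v_1,\dots,dv_i,\dots,v_n),$$
the last sum involves only smaller monomials. So $B$ has a well-ordered filtration by dg $U$-submodules, with layers $\mathcal O_A(n)\otimes_{\Sigma_n}V_m$.

Similarly, if $A$ is a free extension of $R$ on $W$, the second formula in (4) gives a well-ordered filtration of $\mathcal O_A(n)$. Its layers are $\mathcal O(n+k)\otimes_{\Sigma_k}W_m$, where $m$ has length $k$. This filtration splits in graded $\Sigma_n$-modules.

**Lemma 3.** *Let $A$ be any cofibrant algebra.*

1. *The map $\mathcal O_A(n)\to A$, $\theta\mapsto\theta(1,\dots,1)$, is a quasi-isomorphism.*
2. *The functor $\mathcal O_A(n)\otimes_{\Sigma_n}-$ preserves quasi-isomorphisms.*

*Proof.* Both statements pass to retracts, so assume that $A$ is a free extension of $R$ on $W$. By transfinite induction it suffices to check them on the layers.

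(1) On a layer, the map is induced by the map $\mathcal O(n+k)\to\mathcal O(k)$ which inserts $n$ units. This commutes with the augmentations, so it is a quasi-isomorphism between bounded above complexes of projective $R[\Sigma_k]$-modules. It is therefore an equivariant homotopy equivalence, and it remains a homotopy equivalence after applying $-\otimes_{\Sigma_k}W_m$.

(2) Let $Q$ be an acyclic complex of $R[\Sigma_n]$-modules. The layers of $\mathcal O_A(n)\otimes_{\Sigma_n}Q$ are
$$\mathcal O(n+k)\otimes_{\Sigma_n\times\Sigma_k}(Q\otimes_R W_m).$$
They are acyclic because $Q\otimes_R W_m$ is acyclic and $\mathcal O(n+k)$ is a bounded above complex of projective $R[\Sigma_n\times\Sigma_k]$-modules. ∎

**Proof of Proposition 1.** Let $e_n\colon\mathcal O_A(n)\to\mathcal O(n)$ be the arrow induced by $A\to R$. Lemma 3(1), applied to $A$ and to $R$, gives quasi-isomorphisms of arrows $e_n\to e_0$. Since $e_1=\varepsilon$ is good, every $e_n$ is good.

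By (G1) we may assume that $B$ is a free extension of $A$ on $V$. Then $\bar B$ is a free extension of $R$ on $V$, and the arrow $B\to\bar B$ is filtered with layers $e_n\otimes_{\Sigma_n}V_m$.

Choose a free $R[\Sigma_n]$-resolution $Q\to V_m$. By Lemma 3(2), the layer is quasi-isomorphic to $e_n\otimes_{\Sigma_n}Q$, which is good by (G2). So $B\to\bar B$ is good, by (G1) and transfinite induction. ∎

## 5. Proof of Proposition 2

### From simplices to the base

Call a contravariant functor $T$ from simplicial sets over $Y$ to complexes *flabby* if it sends colimits to limits and inclusions to surjections. By (2), both $K\mapsto\Omega(K)$ and $K\mapsto\Omega(K\times_YX)$ are flabby.

**Lemma 4.** *If a flabby functor $T$ has no cohomology below degree $r$ on any simplex $\Delta^n\to Y$, then it has none on any $K\to Y$. A map of flabby functors which is a quasi-isomorphism on simplices is a quasi-isomorphism everywhere.*

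*Proof.* Complexes with no cohomology below degree $r$ are closed under products, extensions and kernels of surjections. By Milnor's sequence they are also closed under limits of towers of surjections.

The restriction $T(K^{(n)})\to T(K^{(n-1)})$ between skeleta is surjective. Its kernel is a product of kernels of surjections $T(\Delta^n)\to T(\partial\Delta^n)$. Induct on the dimension and pass to the limit. For the second statement, apply the first to the cone, for every $r$. ∎

Let $\mathcal M$ be a presheaf of complexes on the category of simplices $\sigma\colon\Delta^n\to Y$. For $K$ over $Y$, let $\Gamma_K\mathcal M$ be the usual homotopy limit over the simplices of $K$. This is the product total complex of the cosimplicial complex
$$k\longmapsto\prod_{\sigma_0\to\cdots\to\sigma_k\text{ in }K}\mathcal M(\sigma_0).$$

A chain is specified by a string $[n_0]\to\cdots\to[n_k]$ and one $n_k$-simplex of $K$. Hence $K\mapsto\Gamma_K\mathcal M$ is flabby. If $K$ is a simplex $\sigma$, then $\mathcal M(\sigma)\to\Gamma_\sigma\mathcal M$ is a homotopy equivalence: the homotopy appends the terminal object $\sigma$ to each chain.

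Write $\Gamma=\Gamma_Y$. This is an exact functor of $\mathcal M$, and Lemma 4 gives two properties.

* **(Γ1)** If no $\mathcal M(\sigma)$ has cohomology below degree $r$, neither does $\Gamma\mathcal M$. Also, $\Gamma$ preserves quasi-isomorphisms.
* **(Γ2)** If $T$ is flabby, then $T(Y)\to\Gamma T$ is a quasi-isomorphism.

For every $K$ over $Y$, the algebra $\Omega(K)$ lies under $A$ and so is a $U$-module. Let $L$ be a covariant functor from the simplices of $Y$ to non-negatively graded chain complexes of free abelian groups. Define a presheaf of $U$-modules and an arrow by
$$\mathcal M_L(\sigma)=\operatorname{Hom}\big(L(\sigma),\Omega(\sigma)\big),\qquad a(L)=\big(\Gamma\mathcal M_L\to\mathcal M_L(y)\big),$$
where the map is projection to the factor indexed by $y$. The contravariant functor $a$ preserves quasi-isomorphisms, by (Γ1). It preserves short exact sequences, because those of free abelian groups split in each degree.

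Put $X_\sigma=\Delta^n\times_YX$. From now on $L$ denotes the functor $L(\sigma)=C_*X_\sigma$.

### Step 1: reduction to $a(L)$

There are maps of presheaves of $U$-modules
$$\Omega(X_\sigma)\longrightarrow D(X_\sigma)\longleftarrow\operatorname{Hom}\big(C_*X_\sigma,\Omega(\sigma)\big).\tag{5}$$
An element of $D(X_\sigma)$ assigns to each simplex $z\colon\Delta^k\to X_\sigma$ a map $C_*\Delta^k\to\Omega(z)$, and $U$ acts through its action on $\Omega(z)$. The right-hand map sends $c$ to the family of composites
$$C_*\Delta^k\xrightarrow{z_*}C_*X_\sigma\xrightarrow{c}\Omega(\sigma)\to\Omega(z).$$

The left-hand map is a quasi-isomorphism by (3). So is the right-hand map, since its composite with the homotopy equivalence $C^*X_\sigma\to\operatorname{Hom}(C_*X_\sigma,\Omega(\sigma))$ is the other map in (3).

Apply $\Gamma$ to (5), and apply (Γ2) to $T(K)=\Omega(K\times_YX)$. Since $X_y=F$, this joins the arrow $\Omega(X)\to\Omega(F)$ to $a(L)$ by quasi-isomorphisms of arrows. It remains to show that $a(L)$ is good.

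### Step 2: one homology group

For a simplicial set $K$, let $P_q(K)$ be the inclusion of the $q$-boundaries of $C_*K$ into its $q$-cycles, placed in chain degrees $q+1$ and $q$. It is a free resolution of $H_q(K;\mathbb Z)$, placed in degree $q$. Since the boundaries are free, $C_*K\cong\bigoplus_qP_q(K)$.

Write $P_q$ for the functor $\sigma\mapsto P_q(X_\sigma)$. We claim that $a(P_q)$ is good.

As $Y$ is simply connected, the local system $\sigma\mapsto H_q(X_\sigma;\mathbb Z)$ is isomorphic to the constant system $H=H_q(F;\mathbb Z)$. Put $P=P_q(F)$. The fibre product $P_q(X_\sigma)\times_HP$ is a functor to complexes of free abelian groups, and both of its projections are quasi-isomorphisms. So we may replace $P_q$ by the constant functor $P$.

Now $\Gamma\mathcal M_P=\operatorname{Hom}(P,\Gamma\Omega)$. By Lemma 3(1) and (Γ2), the maps
$$U\to A\xrightarrow{\varphi}\Omega(Y)\to\Gamma\Omega$$
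are quasi-isomorphisms of $U$-modules. They commute with the maps to $R$. Hence $a(P)$ is quasi-isomorphic to the arrow $\operatorname{Hom}(P,U)\to\operatorname{Hom}(P,R)$.

Choose a bounded above free $R$-resolution $Q\to\operatorname{Hom}(P,R)$. It gives a morphism of arrows
$$\begin{array}{ccc}U\otimes_RQ&\longrightarrow&\operatorname{Hom}(P,U)\\ \downarrow&&\downarrow\\ Q&\longrightarrow&\operatorname{Hom}(P,R).\end{array}$$
The top map is defined naturally for any complex in place of $U$, and both its sides preserve quasi-isomorphisms. With $C^*Y$ in place of $U$ it represents a direct summand of the map in (K), so it is a quasi-isomorphism. Since $U\simeq\Omega(Y)\simeq C^*Y$, the top map is a quasi-isomorphism too.

The left column is good by (G2), with $G$ trivial. This proves the claim.

### Step 3: all homology groups

Let $L_{\ge q}\subset L$ be the truncation consisting of the cycles in degree $q$ and all chains in higher degrees. Then $L_{\ge0}=L$ and $L_{\ge q}/L_{\ge q+1}=P_q$. So there are exact sequences of arrows
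$$0\to a(P_q)\to a(L_{\ge q})\to a(L_{\ge q+1})\to0.$$
By Step 2, each map $\delta a(L_{\ge q})\to\delta a(L_{\ge q+1})$ is a quasi-isomorphism. Therefore
$$\delta a(L)\ \simeq\ \operatorname*{colim}_q\,\delta a(L_{\ge q})\ =\ \delta\Big(\operatorname*{colim}_q\,a(L_{\ge q})\Big).$$

The complex $\mathcal M_{L_{\ge q}}(\sigma)$ is homotopy equivalent to $\operatorname{Hom}(L_{\ge q}(\sigma),R)$, which vanishes below degree $q$. By (Γ1), neither the source nor the target of $a(L_{\ge q})$ has cohomology below degree $q$.

The colimit is thus an arrow between acyclic complexes, and such an arrow is good. Hence $\delta a(L)$ is acyclic. This proves Proposition 2. ∎

## 6. The finiteness hypothesis

The following standard Künneth argument completes the proof of Theorem B.

**Lemma 5.** *If $Y$ or $F$ has finite type, then (K) holds.*

*Proof.* Write $P^\vee=\operatorname{Hom}(P,R)$. The decompositions $C_*K\cong\bigoplus_qP_q(K)$ are finite in each degree. So the map in (K) is a direct sum of maps
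$$P^\vee\otimes^{\mathbf L}_RP'^\vee\to(P\otimes P')^\vee=\operatorname{Hom}(P',P^\vee),$$
where $P$ and $P'$ are two-term summands of the chains of the two spaces. These maps are symmetric in $P$ and $P'$, so we may suppose that $P$ comes from the space of finite type.

Let $\mathcal C$ be the class of complexes $M$ for which $M\otimes^{\mathbf L}_RP'^\vee\to\operatorname{Hom}(P',M)$ is a quasi-isomorphism. It is closed under quasi-isomorphisms, shifts, summands and extensions. It contains every bounded above complex $M$ of finitely generated free modules, since then $M\otimes_RP'^\vee=\operatorname{Hom}(P',M)$.

In case (a), $P^\vee$ is homotopy equivalent to such a complex. In case (b), the two cohomology modules of $P^\vee$ are summands of modules resolved by such complexes. In both cases $P^\vee\in\mathcal C$. ∎

**Remark** (not used above). The hypothesis in [C] is worded as finiteness of the cohomology of $Y$ or $F$. Over a non-Noetherian ring this cannot mean mere finite generation over $R$, as the following example shows.

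Let $R_0=\prod_p\mathbb F_p$, and let $k$ be a residue field of $R_0/\bigoplus_p\mathbb F_p$. It has characteristic zero. Let $R=R_0\oplus k$ be the square-zero extension, graded with $k$ in weight one. Let $\mathcal O$ be defined over $\mathbb Z$.

Take $Y=F$ to be the Moore space $M(\mathbb Q,2)$, and let $X=Y\times F$. The reduced cohomology of $Y$ is the cyclic $R$-module $k$, in degree $2$. Both $X$ and $Y$ have the $R_0$-cohomology of a point. So the usual process of adjoining generators produces weight-graded models $A$ and $B$ with all generators in positive weight.

In weight one we then have $\bar B_1/k=B_1/A_1$. It follows that
$$H^4(\bar B_1)=H^4(X;k)=k,\qquad\text{whereas}\qquad H^4(F;R)=0.$$
Adjoining contractible pairs of generators to make $\varphi$ and $\psi$ surjective keeps this $\bar B$ as a retract of the cofibre, so the failure persists.
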